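\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sq}{\square}
\newcommand{\wt}{\widetilde}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Theta-distinguished representations]{A short proof of the characterization of theta-distinguished representations of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ and $\theta'$ be exceptional representations of the double cover of $\GL_n$ over a $p$-adic field. Kaplan determined the irreducible generic quotients of $\theta\otimes\theta'$ in terms of the symmetric square $L$-function. We give a short, unconditional proof of his theorem, without zeta integrals, globalization or functorial lifts. The pole of the $L$-function is obtained by showing that the exceptional representation of $\wt{\GL}_{2n}$ is not generic as a representation of $\wt{\Sp}_{2n}$. The converse is deduced from this direction, by taking derivatives of $\nu^{1/2}\tau\times\nu^{-1/2}\tau$.
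\end{abstract}

\section{Introduction}\label{section:introduction}
Let $F$ be a finite extension of $\mathbb{Q}_p$, where $p=2$ is allowed. Write $\GL_n=\GL_n(F)$ and $\nu=|\det|$. The exceptional representations of Kazhdan and Patterson \cite{KP} are small genuine representations of a double cover $\wt{\GL}_n$. As in \cite[Section~4]{K3}, we take those with trivial determinantal character. The tensor product of two of them descends to $\GL_n$, and is the local counterpart of the period which Bump and Ginzburg \cite{BG} attached to the pole of the symmetric square $L$-function. A representation $\tau$ of $\GL_n$ is said to be distinguished if
\begin{align}\label{eq:definition}
\Hom_{\GL_n}(\theta\otimes\theta',\tau^{\vee})\ne0
\end{align}
for some exceptional $\theta$ and $\theta'$. We give a new proof of the following theorem of Kaplan \cite{K3}.

\begin{theorem}\label{theorem:main}
Let $\tau=\tau_1\times\ldots\times\tau_m$ be an irreducible generic representation of $\GL_n$, with every $\tau_i$ essentially square-integrable.
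\begin{enumerate}[leftmargin=*]
\item For $m=1$, $\tau$ is distinguished exactly when it is unitary and $L(s,\tau,\Sym^2)$ has a pole at $s=0$.
\item For any $m$, $\tau$ is distinguished exactly when the factors can be ordered so that, for some $0\le m_0\le\lfloor m/2\rfloor$, we have $\tau_{2i}\cong\tau_{2i-1}^{\vee}$ for $i\le m_0$, and $\tau_i$ is distinguished for $i>2m_0$.
\end{enumerate}
\end{theorem}

The first part is the deeper one. In \cite{K3} its supercuspidal case is taken from \cite{K2}, and the pole is obtained with the help of the small representations of a cover of $\GSpin_{2n+1}$. The converse is global: $\tau$ is globalized using descent and functoriality for classical groups, and the period of \cite{BG} is applied. In one case that argument is conditional. Yamana \cite{Y} proved the first part by developing the local theory of the integrals of \cite{BG,T} and identifying the resulting $L$-factor with that of the Langlands parameter; see also \cite{KY}. For the second part we know of no proof other than the one in \cite{K3}.

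Two observations allow us to dispense with this machinery. Here is the first.

\begin{theorem}\label{theorem:Sp}
Let $n\ge2$. The restriction to $\wt{\Sp}_{2n}$ of an exceptional representation of $\wt{\GL}_{2n}$ has no Whittaker functional, with respect to any generic character.
\end{theorem}

On the Siegel Levi subgroup, the Jacquet module of this exceptional representation is essentially $\theta\otimes\theta'$. So if $\tau$ is distinguished and square-integrable, the representation of $\wt{\Sp}_{2n}$ induced from $\nu^{-1/2}\tau^{\vee}$ has a non-generic subrepresentation. This forces a pole of the local coefficient, and hence of $L(s,\tau,\Sym^2)$.

The second observation is that the converse follows from this direction. Suppose $L(s,\tau,\Sym^2)$ has a pole at $s=0$. The representation $\nu^{1/2}\tau\times\nu^{-1/2}\tau$ is distinguished, being of the form $\pi\times\pi^{\vee}$. Its generic constituent is not, because it has a square-integrable factor of the wrong parity. Hence a non-generic constituent is distinguished, and then so is one of its shifted derivatives. The central characters leave $\tau$ as the only candidate.

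For the second part we keep the plan of \cite{K3}, and reprove what we need from there and from \cite{K1}. The steps become shorter because we work with matrices of square determinant, which removes the metaplectic tensor product from the argument, and because the twisted Jacquet modules of $\theta$ only have to be computed on block diagonal matrices.

Several ideas are borrowed. Passing to a larger group and contradicting genericity goes back to Ginzburg, Rallis and Soudry \cite{GRS}, and is the method of \cite{K2}. The induction in Theorem~\ref{theorem:Jacquet} is their exchange of roots, used for the same purpose in \cite{K3}. Theorem~\ref{theorem:Sp} is a relative of the disjointness of symplectic and Whittaker models \cite{HR}. The homological construction of an invariant form from an open orbit is that of Blanc and Delorme \cite{BD}. Ordering the segments so as to obtain a standard module is in the spirit of \cite{Gu}. Lemma~\ref{lemma:derivative} adapts the mirabolic argument of \cite[Section~5]{BG} and \cite{Kable}, and its use with central characters follows Matringe's treatment of Speh representations \cite{M}. We have not found Theorem~\ref{theorem:Sp}, or the above deduction of the converse, in the literature.

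Section~\ref{section:preliminaries} lists the results we quote. None of them concerns distinguished representations. A few of them (\cite{FKS,Sh1,Sh2,Sz1}) were proved by global methods, but our own arguments are local. Section~\ref{section:Jacquet} treats twisted Jacquet modules and proves Theorem~\ref{theorem:Sp}. Theorem~\ref{theorem:main} is proved in Section~\ref{section:distinguished}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{The groups}\label{subsection:groups}
Let $B_n=T_n\ltimes N_n$ be the upper triangular Borel subgroup, $Q_{a,b}=M_{a,b}\ltimes U_{a,b}$ the standard parabolic subgroup with blocks $a,b$, and $P_n=\GL_{n-1}\ltimes U_{n-1,1}$ the mirabolic subgroup. For an algebraic subgroup $H$, $\delta_H(h)$ is the Jacobian of conjugation by $h$ on the Lie algebra of $H$. Put $H^{\sq}=\{h\in H:\det h\in F^{*2}\}$. A character $\chi$ of $F^*$ is square-trivial if $\chi^2=1$. These are the characters $(x,\cdot)$, where $(\,,)$ is the Hilbert symbol, and we evaluate them on matrices through $\det$. Fix a nontrivial character $\psi$ of $F$. It also denotes the character $\psi(\sum u_{i,i+1})$ of $N_n$ and its restrictions.

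The double cover $\wt{\GL}_n$ is given by the section $\s$ and the cocycle $\sigma$ of \cite{BLS}, and $\wt H$ is the preimage of $H$. The cocycle is trivial for $n=1$ and satisfies
\begin{align*}
\sigma(\diag(g,h),\diag(g',h'))=\sigma(g,g')\sigma(h,h')(\det g,\det h').
\end{align*}
Thus $\wt{\GL}{}_a^{\sq}$ and $\wt{\GL}{}_b^{\sq}$ commute in $\wt M_{a,b}$, and their genuine representations have an outer tensor product $\boxtimes$. On the torus $\sigma(t,t')=\prod_{i<k}(t_i,t'_k)$, so $\s$ identifies the group of squares $T_n^2$ with a central subgroup of $\wt T_n$. The same formula shows that conjugation by $\diag(xI_a,I_b)$ multiplies $\wt M_{a,b}$ by the character
\begin{align}\label{eq:commutator}
\diag(g,h)\mapsto(x,\det g)^{a-1}(x,\det h)^a.
\end{align}
The cover splits uniquely over unipotent subgroups, which we regard as subgroups of $\wt{\GL}_n$. Since a homomorphism $\GL_a\to\{\pm1\}$ is trivial on $\GL_a^{\sq}$, moving a diagonal block by a permutation matrix respects the identification with $\wt{\GL}{}_a^{\sq}$.

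\subsection{Representations}\label{subsection:representations}
All representations are smooth. The functors $\Ind$, $\ind$ (compact induction) and $\pi\mapsto\pi_{U,\psi}$ are not normalized. The normalized ones are $\pi_1\times\pi_2$ and $r_{a,b}\pi=\delta_{Q_{a,b}}^{-1/2}\pi_{U_{a,b}}$. A representation is glued from the successive quotients of any finite filtration of it. A multiple of $\pi$ is a finite nonzero direct sum of copies of $\pi$. For a representation $\pi$ of $P_n$ put
\begin{align*}
\Psi^-\pi=\nu^{-1/2}\pi_{U_{n-1,1}},\qquad\Phi^-\pi=\nu^{-1/2}\pi_{U_{n-1,1},\psi},\qquad\pi^{(k)}=\Psi^-(\Phi^-)^{k-1}\pi.
\end{align*}
An irreducible representation $\pi$ of $\GL_n$ is generic if and only if $\pi^{(n)}\ne0$.

For a unitary supercuspidal $\rho$, let $[x,y]_{\rho}$ be the essentially square-integrable representation attached to the segment $\nu^x\rho,\nu^{x+1}\rho,\ldots,\nu^y\rho$. The empty segment $[x,x-1]_{\rho}$ stands for the trivial representation of $\GL_0$. We use the following facts from \cite{BZ2} and \cite[Sections~1 and~9]{Z}.
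\begin{enumerate}[label=(Z\arabic*),leftmargin=*]
\item\label{Z1} $[x,y]_{\rho}^{\vee}=[-y,-x]_{\rho^{\vee}}$. The nonzero modules $r_{a,b}[x,y]_{\rho}$ are the $[z+1,y]_{\rho}\boxtimes[x,z]_{\rho}$, and the nonzero derivatives of $[x,y]_{\rho}$ are the $[z+1,y]_{\rho}$, where $x-1\le z\le y$.
\item\label{Z2} Two segments are linked if their union is a segment different from both. The irreducible generic representations are the products, in any order, of pairwise unlinked segments. Such a representation is determined by its supercuspidal support.
\item\label{Z3} If the $\tau_i$ are segments, $r_{a,b}(\tau_1\times\ldots\times\tau_m)$ is glued from modules $(\tau'_1\times\ldots\times\tau'_m)\boxtimes(\tau''_1\times\ldots\times\tau''_m)$, where $\tau'_i\boxtimes\tau''_i$ is a Jacquet module of $\tau_i$. Also $(\tau_1\times\tau_2)^{(k)}$ is glued from the $\tau_1^{(i)}\times\tau_2^{(k-i)}$.
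\end{enumerate}

Local factors are those of Shahidi \cite{Sh1}. By \cite[Proposition~8.1 and Corollary~8.2]{Sh2}, $L(s,[-A,A]_{\rho},\Sym^2)$ has a pole at $0$ if and only if $L(s,\rho,\mathrm{R})$ does, where $\mathrm{R}=\Sym^2$ if $2A$ is even and $\mathrm{R}=\wedge^2$ if $2A$ is odd. Moreover $L(s,\rho,\Sym^2)L(s,\rho,\wedge^2)=L(s,\rho\times\rho)$ has at most a simple pole at $0$, and only for self-dual $\rho$. Consequently:
\begin{enumerate}[label=(L),leftmargin=*]
\item\label{L} If $L(s,[-A,A]_{\rho},\Sym^2)$ has a pole at $0$, then $\rho\cong\rho^{\vee}$ and $L(s,[-A-\frac12,A+\frac12]_{\rho},\Sym^2)$ has no pole at $0$.
\end{enumerate}

\subsection{Jacquet modules}\label{subsection:Jacquet}
Let $U$ be an abelian unipotent group, $H$ an algebraic group (or a cover of one) normalizing it, and $X$ a representation of $HU$. By Fourier transform, $X$ is the space of compactly supported sections of an $H$-equivariant sheaf on the character group of $U$, with stalks $X_{U,\mu}$. The following properties are in \cite[Sections~1, 2, 5 and~6]{BZ1}.
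\begin{enumerate}[label=(J\arabic*),leftmargin=*]
\item\label{J1} For a subspace $U_0<U$ with a character $\mu_0$, $X_{U_0,\mu_0}$ is the space of sections over the set of characters extending $\mu_0$.
\item\label{J2} The sections over the orbit of $\mu$ form $\ind_{H_{\mu}}^HX_{U,\mu}$, where $H_{\mu}$ is the stabilizer. If there are finitely many orbits, $X$ is glued from these modules. An open orbit gives a submodule and a closed orbit gives a quotient.
\item\label{J3} For any number of orbits, $X$ has no nonzero linear form transforming under a given character of $H$ if the module of sections over each orbit has none (\cite[6.9 and 6.15]{BZ1}).
\end{enumerate}
If $X'$ is another such representation, $U$ still acts on $(X\otimes X')_U$ through the first factor, and the stalks for this action are $X_{U,\mu}\otimes X'_{U,\mu^{-1}}$. So \ref{J2} applies to $(X\otimes X')_U$ with these stalks.

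Let $H_i(H,\cdot)$ be the derived functors of coinvariants on smooth representations; see \cite[Section~1]{BD}. Central elements of $H$ act trivially on them. If $H$ is unimodular, and $S=L\ltimes V$ is a closed subgroup with $V$ unipotent, Shapiro's lemma and the exactness of the Jacquet functor give
\begin{align}\label{eq:Shapiro}
H_i(H,(\ind_S^H\xi)\otimes\pi)=H_i(S,\delta_S^{-1}\xi\otimes\pi)=H_i(L,(\delta_S^{-1}\xi\otimes\pi)_V).
\end{align}
For $i=0$ this is Frobenius reciprocity. We use $i=1$ only once.

\subsection{Exceptional representations}\label{subsection:exceptional}
Let $\xi$ be a genuine character of the center of $\wt T_n$ which equals $\delta_{B_n}^{1/4}$ on $T_n^2$, and let $\rho(\xi)$ be the irreducible representation of $\wt T_n$ with central character $\xi$. The exceptional representation $\theta=\theta_n$ attached to $\xi$ is the unique irreducible quotient of $\Ind_{\wt B_n}^{\wt{\GL}_n}(\delta_{B_n}^{1/2}\rho(\xi))$. We quote three facts.
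\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E1} $\theta$ is the unique irreducible subrepresentation of $\Ind_{\wt B_n}^{\wt{\GL}_n}\rho(\xi)$, and $\theta_{N_n}=\rho(\xi)$ (\cite[Theorem~I.2.9]{KP}).
\item\label{E2} On $\wt{\GL}{}_a^{\sq}\wt{\GL}{}_b^{\sq}$, the module $\theta_{U_{a,b}}$ is a multiple of $\delta_{Q_{a,b}}^{1/4}\theta_a\boxtimes\theta_b$ (\cite[Theorems~3.1 and~5.1]{Kable}).
\item\label{E3} $(\theta_2)_{N_2,\psi}$ is one-dimensional (\cite[Theorem~2.2]{GP}), and $(\theta_3)_{N_3,\psi}=0$ (\cite[Section~I.3]{KP}; \cite[Lemma~6]{FKS} for all $p$).
\end{enumerate}
As $\xi$ varies, $\theta$ runs through the twists of any one exceptional representation by square-trivial characters. Hence all exceptional representations have the same restriction to $\wt{\GL}{}_n^{\sq}$. Square scalar matrices act trivially on $\theta$. The complex conjugate $\overline{\theta}$ is exceptional, and by \ref{E1} so is $\theta^{\vee}$.

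Any irreducible representation of $\wt{\GL}_n$ restricts to a finite direct sum of $\wt T_n$-conjugates of an irreducible representation of $\wt{\GL}{}_n^{\sq}$. Therefore \ref{E1} and Frobenius reciprocity imply:
\begin{enumerate}[label=(E4),leftmargin=*]
\item\label{E4} An irreducible genuine representation $\pi$ of $\wt{\GL}{}_n^{\sq}$ occurs in $\theta$ if and only if $\pi_{N_n}\ne0$ and $T_n^2$ acts on $\pi_{N_n}$ by $\delta_{B_n}^{1/4}$.
\end{enumerate}
The next lemma is known (\cite{Kable,K3,Y}). We include the deduction from \ref{E3}, which is that of \cite{K3}.

\begin{lemma}\label{lemma:small}
For $n\ge2$, $\theta_{U_{n-1,1},\psi}=(\theta_{U_{n-2,2}})_{N_2,\psi}$ and $\theta_{U_{1,n-1},\psi}=(\theta_{U_{2,n-2}})_{N_2,\psi}$, where $N_2$ lies in the block of size $2$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:small}]
For $k\ge3$, $\theta_k$ embeds in the representation induced from $(\theta_k)_{U_{3,k-3}}$. The latter is not generic, by \ref{E2} and \ref{E3}, so neither is $\theta_k$, by the heredity of Whittaker models \cite{Banks}. Now \ref{E2} gives $\theta^{(k)}=0$ for all $k\ge3$. By \ref{J2}, a representation of a mirabolic subgroup with no nonzero derivative is zero. Hence, for $n\ge3$, $\Phi^-\Phi^-\theta=0$, which means that $U_{n-2,1}$ acts trivially on $\Phi^-\theta$. This is the first assertion. The second is its mirror image.
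\end{proof}

\subsection{The metaplectic group}\label{subsection:metaplectic}
Let $J$ be the antidiagonal permutation matrix, and define $\Sp_{2n}<\GL_{2n}$ by the form $\left(\begin{smallmatrix}&J\\-J&\end{smallmatrix}\right)$. The Siegel parabolic subgroup $\Sp_{2n}\cap Q_{n,n}$ has the Levi part $\{m(g)=\diag(g,g^*)\}$, where $g^*=J\,{}^tg^{-1}J$, and its modulus character is $\nu(g)^{n+1}$. The cover is nontrivial on the middle $\mathrm{SL}_2$, so the preimage $\wt{\Sp}_{2n}$ is the metaplectic group.

The inverse of the Weil factor $\gamma_{\psi}(\det g)$ defines a genuine character $\eta_{\psi}$ of the preimage of $m(\GL_n)$; see \cite{Rao}. Its square is $(\det g,\det g)$, and by changing $\psi$ we can multiply it by any square-trivial character.

For a square-integrable $\tau$, let $I(\tau,s)$ be the representation of $\wt{\Sp}_{2n}$ obtained from $\eta_{\psi}\nu^s\tau$ by normalized induction. Let $M(s):I(\tau,s)\to I(\tau^{\vee},-s)$ be the standard intertwining operator. By the Langlands classification \cite{BJ}, $M(s)$ is holomorphic at $s=\frac12$, and the image of $M(\frac12)$ is the unique irreducible subrepresentation of $I(\tau^{\vee},-\frac12)$. Jacquet's Whittaker functional $\lambda(\tau,s)$ on $I(\tau,s)$ is entire and nonzero for every $s$. Szpruch (\cite[Theorem~B]{Sz1}, see also \cite{Sz2}) computed the local coefficient:
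\begin{align}\label{eq:Szpruch}
\lambda(\tau,s)=c(s)\frac{\gamma(2s,\tau,\Sym^2,\psi)}{\gamma(s+\frac12,\tau,\psi)}\,\lambda(\tau^{\vee},-s)\circ M(s),
\end{align}
where $c(s)$ is an exponential function.

\begin{lemma}\label{lemma:pole}
If $I(\tau^{\vee},-\frac12)$ has a nonzero subrepresentation without Whittaker functionals, then $L(s,\tau,\Sym^2)$ has a pole at $0$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:pole}]
The subrepresentation contains the image of $M(\frac12)$, so $\lambda(\tau^{\vee},-\frac12)\circ M(\frac12)=0$. Thus the quotient in \eqref{eq:Szpruch} has a pole at $s=\frac12$. Its denominator does not vanish there, because $L(1,\tau)$ is finite. Hence $\gamma(s,\tau,\Sym^2,\psi)$ has a pole at $1$, and $L(s,\tau^{\vee},\Sym^2)$ has a pole at $0$. Finally $\tau^{\vee}\cong\tau$ by \ref{L}.
\end{proof}

\section{Twisted Jacquet modules of exceptional representations}\label{section:Jacquet}
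Let $n=a+b$, $U=U_{a,b}$ and $W=\langle e_1,\ldots,e_a\rangle\subset F^n$. Identify $U$ with $\Hom(F^n/W,W)$. Its characters are $\psi_A(u)=\psi(\tr Au)$ with $A\in\Hom(W,F^n/W)$, and their $M_{a,b}$-orbits are given by the rank $j$ of $A$. The character $\psi_j(u)=\psi(\sum_{i=1}^ju_{a-j+i,a+i})$ has rank $j$ and stabilizer $S_j=L_j\ltimes V_j$, where
\begin{align*}
L_j=\{\diag(g,c,c,h):g\in\GL_{a-j},\ c\in\GL_j,\ h\in\GL_{b-j}\},\qquad V_j=U_{a-j,j}\times U_{j,b-j}.
\end{align*}
Here $g$ and $h$ give the action on the kernel and the cokernel of $A$. Put $L_j^{\circ}=\GL_{a-j}^{\sq}\times\GL_j\times\GL_{b-j}^{\sq}<L_j$, and define a character of $L_j$ by
\begin{align*}
\delta_j=\delta_{Q_{a,b}}\delta_{S_j}=\nu(g)^{b+j}\nu(c)^{2(b-a)}\nu(h)^{-a-j}.
\end{align*}
The following weak form of the main computation of \cite{K3} is all we need.

\begin{theorem}\label{theorem:Jacquet}
On $\wt L_j^{\circ}$, the module $\theta_{U,\psi_j}$ is a multiple of $\delta_j^{1/4}\theta_{a-j}\boxtimes\kappa\boxtimes\theta_{b-j}$, for a unitary genuine character $\kappa$. Every unipotent element of $\GL_j\ltimes V_j$ acts trivially on it.
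\end{theorem}
\begin{proof}[Proof of Theorem~\ref{theorem:Jacquet}]
We begin by proving the first assertion for the elements $l=\diag(g,c,c,h)\in L_j^{\circ}$ with $c$ diagonal, by induction on $j$. The case $j=0$ is \ref{E2}. Let $j>0$, $r=a-j+1$ and $c=\diag(c_1,c')$.

Let $E$ be the group of unipotent matrices which differ from $I_n$ only in row $r$, and put $\psi_E(u)=\psi(u_{r,a+1})$. It is normalized by $U$. Write $U=(U\cap E)\times C\times U'$, where $C$ consists of the entries of column $a+1$ outside row $r$, and $U'$ of the entries outside both this row and this column. The group $C$ acts simply transitively on the characters of $E$ which agree with $\psi_j$ on $U\cap E$. Also $U'$ fixes $\psi_E$, and $\psi_j|_C=1$. By \ref{J1} and \ref{J2}, $\theta_{U\cap E,\psi_j}$ is the space of locally constant, compactly supported functions from $C$ to $\theta_{E,\psi_E}$. Integration over $C$ gives
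\begin{align*}
\theta_{U,\psi_j}\cong(\theta_{E,\psi_E})_{U',\psi_j}.
\end{align*}
The action of $l$ on the left is its action on the right multiplied by $\nu(g)\nu(c')|c_1|^{1-a}$, the Jacobian of conjugation by $l$ on $C$.

Conjugate by the permutation matrix which moves $e_r,e_{a+1}$ to the first two places and keeps the order of the rest. Then $(E,\psi_E)$ becomes $(U_{1,n-1},\psi)$, $(U',\psi_j)$ becomes $(U_{a-1,b-1},\psi_{j-1})$ in the lower block $\GL_{n-2}$, and $l$ becomes $\diag(c_1I_2,l')$ with $l'=\diag(g,c',c',h)$. By Lemma~\ref{lemma:small}, \ref{E2} and \ref{E3}, $\theta_{U_{1,n-1},\psi}$ is a multiple of
\begin{align*}
|c_1|^{(n-2)/2}\kappa_1\boxtimes\nu^{-1/2}\theta_{n-2},
\end{align*}
where $\kappa_1$ is the character by which the preimage of the scalars acts on $(\theta_2)_{N_2,\psi}$. It is unitary, since square scalars act trivially. Apply the induction hypothesis to $\theta_{n-2}$, and let $\delta'$ be the analog of $\delta_j$ for $(a-1,b-1,j-1)$. The identity
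\begin{align*}
\nu(g)\nu(c')|c_1|^{1-a}\cdot|c_1|^{(n-2)/2}\nu(l')^{-1/2}\cdot\delta'(l')^{1/4}=\delta_j(l)^{1/4}
\end{align*}
completes the induction.

In particular, the elements $t$ lying over $\diag(x^2I,c,c,y^2I)$, with $c$ diagonal, act by scalars. If $u$ belongs to a root subgroup of $V_j$ or of $\GL_j$, then $t^kut^{-k}\to1$ for one such $t$. Now $u$ acts in the same way as $t^kut^{-k}$, which fixes any given vector for large $k$. So $u$ acts trivially. It follows that the preimage of $\GL_j\ltimes V_j$ acts by a character, which proves the first assertion. The square of this character factors through $\det c$, and every unipotent element is the square of a unipotent element. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Sp}]
Take $a=b=n$ and $\theta=\theta_{2n}$. The symplectic form identifies $F^{2n}/W$ with $W^*$. Then $U=W\otimes W$, $U\cap\Sp_{2n}$ is the space of symmetric tensors, and each $A$ is a bilinear form on $W$. A generic character of the maximal unipotent subgroup $m(N_n)\ltimes(U\cap\Sp_{2n})$ consists of a generic character $\psi'$ of $N_n$ and the restriction of $\psi_{A_0}$, where $A_0(x,y)=\alpha x_ny_n$ and $\alpha\ne0$.

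By \ref{J1}, $\theta_{U\cap\Sp_{2n},\psi_{A_0}}$ is the space of sections over the set of forms $A=A_0+B$, with $B$ alternating. By \ref{J3} and \eqref{eq:Shapiro} it suffices to find, for each such $A$, an element $u\in N_n$ with $\psi'(u)\ne1$ such that $m(u)$ fixes $A$ and acts trivially on $\theta_{U,\psi_A}$. Since $A(x,x)=\alpha x_n^2$, the left and right radicals of $A$ are both equal to $K=\{x\in\operatorname{rad}B:x_n=0\}$. The group $N_n$ fixes $A_0$. So by Theorem~\ref{theorem:Jacquet} it is enough that $u$ preserve $B$ and fix $K$ pointwise.

If $B=0$, take $u$ in the root subgroup of the entry $(n-1,n)$. Otherwise let $r<n$ be maximal such that $W_r=\langle e_1,\ldots,e_r\rangle$ is isotropic for $B$. The linear forms $v\mapsto v_r$ and $v\mapsto B(e_{r+1},v)$ are nonzero on $W_r$, so some $v\in W_r$ is killed by neither. The transvection
\begin{align*}
u(x)=x+tB(x,v)v\qquad(t\in F)
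\end{align*}
preserves $B$ and fixes $K$ pointwise. It is trivial on $W_r$ and on $W/W_r$. Hence it lies in $N_n$, and its only nonzero entry just above the diagonal is $u_{r,r+1}=tB(e_{r+1},v)v_r$. For a suitable $t$ we get $\psi'(u)\ne1$.
\end{proof}

\section{Distinguished representations}\label{section:distinguished}
Put $\Omega_n=\theta\otimes\overline{\theta}$. The products $\theta\otimes\theta'$ in \eqref{eq:definition} are the twists of $\Omega_n$ by square-trivial characters. Decomposing a space of linear forms under the finite abelian group $\GL_n/\GL_n^{\sq}$, we see that
\begin{align*}
\tau\text{ is distinguished}\iff\tau\otimes\Omega_n\text{ has a nonzero $\GL_n^{\sq}$-invariant linear form.}
\end{align*}
We use this for any smooth $\tau$; for $n=0$ it means $\tau\ne0$. A distinguished representation of finite length has an irreducible distinguished subquotient. The central character of an irreducible distinguished representation is square-trivial, hence unitary.

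By Frobenius reciprocity, $\pi_1\times\pi_2$ is distinguished if and only if
\begin{align}\label{eq:Frobenius}
H_0(M_{a,b},r_{a,b}\Omega_n\otimes(\chi\pi_1\boxtimes\chi\pi_2))\ne0
\end{align}
for some square-trivial $\chi$.

\begin{lemma}\label{lemma:filtration}
The module $r_{a,b}\Omega_n$ is glued from modules $X_j$, $0\le j\le\min(a,b)$, of which the first is a quotient and the last is a submodule. For any representation $\pi$ of $M_{a,b}$,
\begin{align*}
H_i(M_{a,b},X_j\otimes\pi)=H_i(L_j,\xi_j\otimes\delta_{S_j}^{-1/2}\pi_{V_j}),
\end{align*}
where $\xi_j$ restricts on $L_j^{\circ}$ to a multiple of $\Omega_{a-j}\boxtimes1\boxtimes\Omega_{b-j}$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:filtration}]
Apply \ref{J2} to $(\theta\otimes\overline{\theta})_U$. The stalk at $\psi_j$ is $\theta_{U,\psi_j}\otimes\overline{\theta_{U,\psi_j}}$. Let $\xi_j$ be its twist by $\delta_j^{-1/2}$, so that $X_j=\ind_{S_j}^{M_{a,b}}(\delta_{S_j}^{1/2}\xi_j)$. Now use Theorem~\ref{theorem:Jacquet}, $\kappa\overline{\kappa}=1$ and \eqref{eq:Shapiro}.
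\end{proof}

The two extreme values of $j$ produce distinguished representations, as was first shown in \cite{K1} and \cite{K3}, respectively.

\begin{theorem}\label{theorem:construction}
If $\pi_1$ and $\pi_2$ are distinguished, so is $\pi_1\times\pi_2$. If $\pi$ is irreducible, $\pi\times\pi^{\vee}$ is distinguished.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{theorem:construction}]
The module $X_0\otimes(\pi_1\boxtimes\pi_2)$ has a nonzero form invariant under $\GL_a^{\sq}\times\GL_b^{\sq}$. Hence $X_0\otimes(\chi_1\pi_1\boxtimes\chi_2\pi_2)$ has a nonzero $M_{a,b}$-invariant form, for some square-trivial $\chi_1,\chi_2$. Put $\mu=\chi_1\chi_2$. By \eqref{eq:commutator}, $\theta_U$ is isomorphic to its twist by $\mu^{a-1}\boxtimes\mu^a$, and therefore so is $X_0=\delta_{Q_{a,b}}^{-1/2}\theta_U\otimes\overline{\theta}_U$. Since $\chi_1\mu^{a-1}=\chi_2\mu^a$, we obtain \eqref{eq:Frobenius}.

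Now let $\pi$ be an irreducible representation of $\GL_a$, and put $M=M_{a,a}$ and $X=r_{a,a}\Omega_{2a}$. Let $\diag(g_1,g_2)\in M$ act on $R=\C[t,t^{-1}]$ by $t^{\operatorname{val}(\det g_1/\det g_2)}$, and consider the $R$-modules
\begin{align*}
h_i(Y)=H_i(M,Y\otimes(\pi\boxtimes\pi^{\vee})\otimes R).
\end{align*}
By Lemma~\ref{lemma:filtration}, $h_0(X_a)=\xi_a\otimes R$ is free and nonzero.

Let $j<a$, and let $\varpi$ be a uniformizer. The central element $z=\diag(\varpi^2I_{a-j},I_{a+j})$ of $L_j$ acts trivially on $\xi_j$, and by $t^{2(a-j)}$ on $R$. On the finite length module $\delta_{S_j}^{-1/2}(\pi\boxtimes\pi^{\vee})_{V_j}$ it satisfies a nonzero polynomial $f_j$. Since $z$ acts trivially on homology, $f_j(t^{-2(a-j)})$ kills $h_i(X_j)$. Thus one nonzero $f\in R$ kills both ends of the exact sequence
\begin{align*}
h_1(X/X_a)\to h_0(X_a)\to h_0(X)\to h_0(X/X_a).
\end{align*}
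It follows that $h_0(X_a)$ embeds in $h_0(X)$, and that multiplication by $f$ is a nonzero map from $h_0(X)$ to this free module. So $h_0(X)$ maps onto a nonzero ideal of $R$, which is isomorphic to $R$. Therefore $h_0(X)/(t-1)h_0(X)\ne0$. This is \eqref{eq:Frobenius} with $\chi=1$.
\end{proof}

We turn to the necessary conditions.

\begin{theorem}\label{theorem:pole}
Let $\tau$ be essentially square-integrable and distinguished. Then $\tau$ is unitary and $L(s,\tau,\Sym^2)$ has a pole at $0$. In particular $\tau$ is self-dual.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{theorem:pole}]
The central character is square-trivial, so $\tau$ is unitary. This also settles $n=1$, where the $L$-function is $L(s,\tau^2)$. Let $n\ge2$. Through $m$, we regard $Y=\eta_{\psi}^{-1}\nu^{-n/2}(\theta_{2n})_{U_{n,n}}$ as a representation of $\GL_n$.

\begin{claim}\label{claim:Siegel}
The module $\tau\otimes Y$ has a nonzero $\GL_n^{\sq}$-invariant form.
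\end{claim}

Granting this, $\chi\tau\otimes Y$ has a nonzero $\GL_n$-invariant form for some square-trivial $\chi$. After changing $\psi$ we may assume $\chi=1$. We obtain a nonzero map $(\theta_{2n})_{U_{n,n}}\to\eta_{\psi}\nu^{n/2}\tau^{\vee}$. Since $\frac n2-\frac{n+1}2=-\frac12$, Frobenius reciprocity turns it into a nonzero $\wt{\Sp}_{2n}$-map
\begin{align*}
\theta_{2n}\to I(\tau^{\vee},-\tfrac12).
\end{align*}
Its image has no Whittaker functional, by Theorem~\ref{theorem:Sp}. Lemma~\ref{lemma:pole} gives the pole, and \ref{L} gives self-duality.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:Siegel}]
Over $m(\GL_n^{\sq})$ the character $\eta_{\psi}$ takes the values $\pm1$, so its kernel splits the cover. For $\wt g\in\wt{\GL}{}_n^{\sq}$ over $g$, let $\iota(\wt g)$ be the element over $g^*$ for which $(\wt g,\iota(\wt g))$ lies in this kernel. Then $\iota$ is an automorphism of $\wt{\GL}{}_n^{\sq}$ preserving $N_n$. Since $\delta_{Q_{n,n}}^{1/4}(m(g))=\nu(g)^{n/2}$, \ref{E2} says that on $\GL_n^{\sq}$, $Y$ is a multiple of $\theta_n\otimes(\theta_n\circ\iota)$. It remains to see that $\iota$ permutes the irreducible summands of $\theta_n$ on $\wt{\GL}{}_n^{\sq}$.

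By \ref{E4} and $\delta_{B_n}(t^*)=\delta_{B_n}(t)$, it suffices to check that $\iota(\s(t))=\s(t^*)$ for $t\in T_n^2$, that is, $\eta_{\psi}(\s(m(t)))=1$. We may take $t=d^2$, where $d$ is diagonal with one entry $y$ and all others $1$. Then $\s(m(d))^2=(y,y)\s(m(t))$, while $\eta_{\psi}(\s(m(d)))^2=(y,y)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}, second part]
Sufficiency is Theorem~\ref{theorem:construction}. For necessity we use induction on $m$, the cases $m\le1$ being trivial. Write $\tau_i=[x_i,y_i]_{\rho_i}$. By \ref{Z2} we may assume that $\tau_m=[x,y]_{\rho}$ lives on the largest of the groups, and that $x_1\ge\ldots\ge x_{m-1}$.

Apply \eqref{eq:Frobenius} and Lemma~\ref{lemma:filtration} to $(\tau_1\times\ldots\times\tau_{m-1})\times\tau_m$, noting that $\chi$ is trivial on $L_j^{\circ}$. By \ref{Z1} and \ref{Z3}, there are $z_i$ and $z$ with the following properties:
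\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{a} $\pi'=[z_1+1,y_1]_{\rho_1}\times\ldots\times[z_{m-1}+1,y_{m-1}]_{\rho_{m-1}}$ and $[x,z]_{\rho}$ are distinguished;
\item\label{b} $\pi''=[x_1,z_1]_{\rho_1}\times\ldots\times[x_{m-1},z_{m-1}]_{\rho_{m-1}}$ has the quotient $[z+1,y]_{\rho}^{\vee}=[-y,-z-1]_{\rho^{\vee}}$.
\end{enumerate}
If $z=y$, then \ref{a} says that $\tau_1\times\ldots\times\tau_{m-1}$ and $\tau_m$ are distinguished, and we conclude by induction.

Let $z<y$. By \ref{b}, the nonempty segments of $\pi''$ partition $[-y,-z-1]_{\rho^{\vee}}$. They appear in decreasing order, so $\pi''$ is a standard module. Its only irreducible quotient is the Langlands quotient, which is essentially square-integrable only if there is a single segment. Hence, for one index $i$,
\begin{align*}
\tau_i=[-y,y_i]_{\rho^{\vee}},\qquad y_i\ge z_i=-z-1,
\end{align*}
and the other segments of $\pi''$ are empty.

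If $z=x-1$, the segment of $\tau_i$ contains that of $\tau_m^{\vee}$, so $\tau_i=\tau_m^{\vee}$ by maximality. Then $\pi'$ is the product of the other $m-2$ factors, and we conclude by induction.

Finally suppose $x\le z<y$. By \ref{a} and Theorem~\ref{theorem:pole}, $\rho\cong\rho^{\vee}$ and $z=-x$. The segment of $\tau_i$ then begins at $-y<x$ and contains $x-1$. It is not linked to $[x,y]_{\rho}$, so it strictly contains $[x,y]_{\rho}$. This contradicts maximality.
\end{proof}

The converse of Theorem~\ref{theorem:pole} needs one more lemma.

\begin{lemma}\label{lemma:derivative}
Let $\pi$ be a distinguished representation of $\GL_n$, $n\ge1$. Then $\nu^{1/2}\pi^{(k)}$ is distinguished for some $1\le k\le n$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:derivative}]
Inflate $\theta_{n-1}$ to $\wt P_n$. Say that a representation $\varrho$ of $P_n$ has property $D_n$ if
\begin{align*}
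\nu^{-1/4}\varrho\otimes\theta_n\otimes\theta_{n-1}
\end{align*}
has a nonzero $P_n^{\sq}$-invariant form. Since $\pi$ is distinguished, $\pi\otimes\theta_n$ maps onto the irreducible exceptional representation $\theta'^{\vee}$, for some $\theta'$. By \ref{E2} it maps onto $\nu^{1/4}\theta_{n-1}$ as a representation of $\wt P_n^{\sq}$. Thus $\pi$ has property $D_n$.

It now suffices to show that if $\varrho$ has property $D_n$, then either $\nu^{1/2}\Psi^-\varrho$ is distinguished, or $n\ge2$ and $\Phi^-\varrho$ has property $D_{n-1}$. This is clear for $n=1$. Let $n\ge2$ and $U=U_{n-1,1}$. We may assume that the form transforms under $P_n$ by a square-trivial character. It factors through $(\varrho\otimes\theta_n)_U\otimes\theta_{n-1}$, and by \ref{J2}, $(\varrho\otimes\theta_n)_U$ is glued from
\begin{align*}
\nu^{1/2}\Psi^-\varrho\otimes(\theta_n)_U\qquad\text{and}\qquad\ind_{\wt P_{n-1}}^{\wt{\GL}_{n-1}}\big(\nu^{1/2}\Phi^-\varrho\otimes(\theta_n)_{U,\psi^{-1}}\big).
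\end{align*}
On $\wt{\GL}{}_{n-1}^{\sq}$, $(\theta_n)_U$ is a multiple of $\nu^{1/4}\theta_{n-1}$. So if the first module contributes, $\nu^{1/2}\Psi^-\varrho$ is distinguished. On $\wt P_{n-1}^{\sq}$, $(\theta_n)_{U,\psi^{-1}}$ is a multiple of $\nu^{1/2}\theta_{n-2}$, by Lemma~\ref{lemma:small}, \ref{E2} and \ref{E3}. So if the second module contributes, \eqref{eq:Shapiro} and $\delta_{P_{n-1}}=\nu$ show that $\Phi^-\varrho$ has property $D_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}, first part]
Necessity is Theorem~\ref{theorem:pole}. Conversely, let $\tau=[-A,A]_{\rho}$ be a square-integrable representation of $\GL_n$ such that $L(s,\tau,\Sym^2)$ has a pole at $0$. By \ref{L}, $\tau$ is self-dual. Theorem~\ref{theorem:construction} shows that $\nu^{1/2}\tau\times\nu^{-1/2}\tau$ is distinguished. Let $\pi$ be an irreducible distinguished subquotient of it.

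Suppose $\pi$ is generic. Then by \ref{Z2},
\begin{align*}
\pi=[-A-\tfrac12,A+\tfrac12]_{\rho}\times[-A+\tfrac12,A-\tfrac12]_{\rho}.
\end{align*}
The two segments have different lengths, so the first is distinguished, by the second part of the theorem. By Theorem~\ref{theorem:pole} its symmetric square $L$-function has a pole at $0$, contrary to \ref{L}.

Thus $\pi^{(2n)}=0$, and Lemma~\ref{lemma:derivative} gives $k<2n$ such that $\nu^{1/2}\pi^{(k)}$ is distinguished. Derivatives are exact, so by \ref{Z1} and \ref{Z3} there is an irreducible distinguished subquotient of
\begin{align*}
[x+1,A+1]_{\rho}\times[x',A]_{\rho},
\end{align*}
for some $-A\le x,x'\le A+1$, with at least one of the two segments nonempty. The central character of this product must be unitary, so the exponents of $\nu$ in its supercuspidal support add up to $0$. Their sum over the first segment is positive unless that segment is empty. Their sum over the second is positive unless it is empty or $x'=-A$. Hence the product is $[-A,A]_{\rho}=\tau$, and $\tau$ is distinguished.
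\end{proof}

\end{document}
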